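# Getting a Privately Informed Agent to Wait

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal releases information over time to keep an agent engaged, but does not know her prior. We study this mechanism design problem for an arbitrary distribution of priors over a binary state. With two actions and an agent at least as patient as the principal, every menu of news feeds is dominated, type by type, by a menu of *confirming* feeds. Such a feed carries a single message, which may be false, and discloses the opposite state only at a deadline. With equal patience we obtain the optimal feeds explicitly from one concave function. For every decision problem, all discount rates and every audience, we determine maximal engagement under personalization, self-selection and broadcasting up to factors that depend only on preferences. When log-odds are spread evenly over a range of length $N$, the three values are of relative order $N:\log N:1$. No audience on that range has larger gaps.

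## 1 Introduction

Platforms and experts that are paid for attention rarely know what their audience believes. Such a provider has three possible arrangements. He can learn each user's belief and *personalize* her feed. He can offer a *menu* of feeds and let users choose. Or he can *broadcast* one feed to everybody. The debate over targeted news turns on what these arrangements show to users and on how much each is worth to the provider.

Saeedi, Shen and Shourideh (2024) solve the personalized problem. For private beliefs they consider a broadcast to two types, describe its steady state, and find numerically that it delivers faster but poorer information. They do not treat menus or general audiences. The obstacle is that users pay with time and may leave at any moment. A user can pick a feed meant for somebody else, learn from its silences, and quit before she has paid. The principal must deter all of these joint deviations.

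We obtain three results for an arbitrary distribution of priors.

First, screening leads to catering to the bias. Suppose that there are two actions and that the agent is at least as patient as the principal. Any menu can be replaced by one in which pessimists about state 1 can only ever hear "the state is 0", and optimists can only hear "the state is 1". Each group learns the other state from silence at a deadline. The replacement leaves every type's utility unchanged and weakly raises her engagement in both states. Saeedi et al. derive catering from disagreement between the principal and the agent. Here it arises even under a common prior.

Second, with equal patience we solve for the feeds. The promised utilities determine a feed for each type that maximizes her engagement in both states at once. Moderate types learn the truth. Extreme types receive a false confirmation, at the very start, with a probability given by one equation. What remains is a concave maximization over one function of one variable.

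Third, we value the three arrangements, with no restriction on the decision problem or on patience. Call an interval of prior odds $[\ell,n\ell]$ a *band of width $n$*. In the model of Saeedi et al., up to constant factors:

- personalization captures the whole audience;
- a broadcast captures the largest share of the audience in one band of width 2;
- a menu captures the largest value, over $n$, of $1/n$ times the share in $n$ bands of width $n$.

Thus no broadcast, however elaborate, does much better than serving one like-minded group. Menus can do unboundedly better, but only by misleading users. In any menu, the types who always leave with the correct action yield at most a constant multiple of the broadcast value.

**Related Literature.** Knoepfle (2020), Hébert and Zhong (2026), Koh and Sanguanmoo (2022), and Koh, Sanguanmoo and Zhong (2024) design information for an agent who decides when to stop and whose prior is known. We use their device of describing a feed by state-contingent exit times. One-sided gradual news appears in Koh et al. (2024). The sequence of silence, one-sided news and a deadline appears in Proposition 3 of Saeedi et al. (2024). Our contribution is to handle the deviations of all other types, which set the rate of news and create the false confirmations.

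In static persuasion with two actions, menus do not improve on a single signal in the settings of Kolotilin, Mylovanov, Zapechelnyuk and Li (2017) and Guo and Shmaya (2019); see also Dall'Ara (2024). They can improve on it when there are more actions (Candogan and Strack, 2023). We find an unbounded gap with two actions. Au (2015) studies dynamic disclosure to a privately informed receiver when the sender cares about her action.

Without discounting, waiting resembles a payment. Bergemann, Bonatti and Smolin (2018) sell experiments at up-front prices and show that damaged experiments screen beliefs. Babaioff, Kleinberg and Paes Leme (2012) show that interleaving payments and disclosures can raise revenue when the buyer may walk away. Hörner and Skrzypacz (2016) study gradual sales to a known buyer. Finally, own-biased news arises from the user's limited attention in Che and Mierendorff (2019) and in Hu, Li and Segal (2020). In our model its source is screening.

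Section 2 sets out the model and Section 3 gives an example. Section 4 characterizes optimal menus. Section 5 compares the three arrangements, and Section 6 gives applications. Proofs are in the Appendix.

## 2 The General Model

The state is $\omega\in\{0,1\}$. An agent (she) quits at a time $\tau$ of her choice and takes an action $a$ from a compact set. She receives
$$
e^{-\delta\tau}\hat u(\omega,a)-c\,\varphi(\tau),\qquad \varphi(t)=\int_0^t e^{-\delta s}ds .
$$
The function $\hat u$ is continuous and positive, and no action is optimal in both states. The parameters $\delta,c\ge0$ are not both zero. Setting $c=0$ gives the preferences of Saeedi et al., and $\delta=0$ gives a linear waiting cost. The principal (he) receives $\int_0^\tau e^{-\delta_Pt}dt$, where $\delta_P\geq0$. We call its expectation *engagement*.

It is convenient to work with losses. Let $\bar u_\omega=\max_a\hat u(\omega,a)$. Among the actions optimal in state $\omega$, let $a_\omega$ be best in the other state. Put
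$$
k_\omega=\bar u_\omega-\hat u(\omega,a_{1-\omega})>0,\qquad d_\omega(a)=\frac{\bar u_\omega-\hat u(\omega,a)}{k_\omega},\qquad \kappa_\omega=\frac{\delta\bar u_\omega+c}{k_\omega}>\delta .
$$
Measured in units of $k_\omega$, the agent's payoff in state $\omega$ falls short of $\bar u_\omega$ by
$$
\kappa_\omega\varphi(\tau)+e^{-\delta\tau}d_\omega(a).
$$
Write $x$ and $y$ for the expected losses in states 0 and 1. Taking $a_0$ at once gives $(x,y)=(0,1)$, and taking $a_1$ at once gives $(1,0)$. An agent with prior $\mu\in(0,1)$ on state 1 minimizes $x+\ell y$, where $\ell=k_1\mu/(k_0(1-\mu))$. We call $\ell$ her *type*.

The *audience* is a pair of measures $(w_0,w_1)$, where $w_\omega(S)$ is the principal's probability that the state is $\omega$ and the type lies in $S$. Let $F=w_0+w_1$. There are two leading cases. Under *disagreement*, as in Saeedi et al., the principal has a fixed prior $\mu_P\in(0,1)$ and $w_1=\mu_PF$. Under a *common prior*, types come from private signals and $dw_1=\mu\,dF$.

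A *feed* is a right-continuous filtration $(\mathcal F_t)$ together with a probability measure $\mathbb P_\omega$ for each state. A *plan* is a stopping time $\tau$ and an $\mathcal F_\tau$-measurable action. Its *outcome* is the law of $(\tau,a)$ in each state. The principal commits to one of the following arrangements.

- *Personalization:* he observes $\ell$ and assigns a feed.
- *Menu:* he offers a set of feeds, and the agent chooses one.
- *Broadcast:* he offers a menu with a single feed.

He recommends an optimal choice to each type, and the recommendations are jointly measurable in the type and the history. The suprema of his payoff are $V^P\ge V^M\ge V^B$. Menus also cover mechanisms in which the agent sends messages over time, since fixing her messaging strategy turns such a mechanism into a feed.

### 2.1 Solving the Model

Given a menu, let $R(\ell)$ be the infimum of $x+\ell y$ over all its feeds and all plans. We define $R$ for every $\ell>0$, whether or not that type is present. Then $R$ belongs to the set $\mathcal R$ of concave functions with $0\le R(\ell)\le\min\{1,\ell\}$.

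For $R\in\mathcal R$, define
$$
h(u)=\sup_{\ell>0}\,[R(\ell)-\ell u],\qquad u\ge0 .
$$
This function is continuous, convex and nonincreasing, with $0\le h(u)\le(1-u)^+$. Concave duality gives $R(\ell)=\min_{u\geq 0}[h(u)+\ell u]$.

A feed *respects* $R$ if every plan has $x\ge h(y)$. Equivalently, no type $\ell$ can bring her loss below $R(\ell)$ on it. An outcome is *admissible* if it comes from a feed that respects $R$. A *type-$\ell$ point* is a pair $(x,y)$ with $x=h(y)$ and $x+\ell y=R(\ell)$. A *type point* is a type-$\ell$ point for some $\ell$. Type points lie in $[0,1]^2$, and as $\ell$ rises, $x$ weakly rises and $y$ weakly falls.

Designing a menu therefore amounts to choosing $R$ and giving each type $\ell$ an admissible outcome whose loss vector is a type-$\ell$ point.

Suppose now that $a_0$ and $a_1$ are the only actions. Given an outcome, let $G_\omega(t)=\mathbb P_\omega(\tau>t)$. The losses accumulated by time $t$ are
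$$
x(t)=\mathbb E_0\big[\kappa_0\varphi(\tau\wedge t)+e^{-\delta\tau}\mathbf 1\{\tau\le t,\,a=a_1\}\big],
$$
$$
y(t)=\mathbb E_1\big[\kappa_1\varphi(\tau\wedge t)+e^{-\delta\tau}\mathbf 1\{\tau\le t,\,a=a_0\}\big].
$$

**Lemma 1.** *With two actions, suppose that an admissible outcome has the type point $(x^*,y^*)$ as its loss vector. Then for all $t\geq0$,*
$$
e^{-\delta t}G_0(t)\ge h(y(t))-x(t),\tag{1}
$$
$$
x^*-x(t)\ \ge\ \int_t^\infty\kappa_0e^{\kappa_0(s-t)}\big[h(y(s))-x^*\big]ds .\tag{2}
$$

Inequality (1) says that silence must not become too informative. Otherwise some other type would listen until $t$ and then take $a_1$. Inequality (2) adds up the resulting delay in state 0.

## 3 A Simplified Example

Let $\delta=\delta_P=0$. Waiting costs 1 per unit of time, and a wrong guess of the state costs 1. Half of the agents are *moderates* with prior $1/2$. The other half are *partisans* with prior $1/4$. These priors are correct, and the types are $\ell=1$ and $\ell=1/3$.

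Personalization extracts each type's value of information, which averages $3/8$. Announcing the state at a fixed date yields at most $1/4$.

Now consider a feed that is always silent in state 1. In state 0 it announces the state at a random time, with survival function
$$
G_0(t)=(1+\theta)e^{-t}-1,\qquad 0\le t\le t^*=\ln(1+\theta).
$$
Silence through $t^*$ proves state 1. An agent who listens until $t$, and guesses 1 if she has heard nothing, has loss vector $(\theta-t,\,t)$. Moderates are thus indifferent among all these quitting times. Partisans prefer to stay until $t^*$, and they are willing to listen if $\theta-\frac23t^*\le\frac13$.

The largest such $\theta$ is the positive root of $3\theta-1=2\ln(1+\theta)$, which is about $0.679$. Engagement is $\frac18+\frac\theta4\approx0.295$. Appendix A.4 shows that no menu does better.

The feed puts the long wait in state 1, which partisans consider unlikely and moderates do not. It releases the news about state 0 gradually, so that moderates cannot escape the wait.

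## 4 Catering to the Bias as a Screening Device

In this section there are two actions.

**Definition 1.** A *0-confirming feed* sends at most one message, the *alarm*. It has an initial period of silence $[0,t_1)$ and a finite deadline $t^*\geq t_1$. In state 0 the alarm sounds by $t^*$ for sure. In state 1 it may sound falsely during $[t_1,t^*]$. The agent is advised to take $a_0$ when the alarm sounds, and to take $a_1$ at $t^*$ if it has not sounded. A *1-confirming feed* is the mirror image.

### More Patient Agent

**Theorem 1.** *Let $\delta_P\ge\delta$. For every audience and every menu, there is another menu in which each type*

1. *has the same expected loss in each state;*
2. *has weakly higher engagement in each state;*
3. *takes the wrong action with weakly lower probability in each state.*

*In the new menu, the types below a cutoff $\ell^\circ\in[0,\infty]$ receive 0-confirming feeds, on which (1) holds with equality throughout $[t_1,t^*]$. The types above $\ell^\circ$ receive the mirror image of such feeds.*

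The cutoff is where $x/\kappa_0-y/\kappa_1$ changes sign. If preferences and the audience are symmetric between the states, we can first mix a menu with its mirror image. This preserves the principal's payoff and gives $\ell^\circ=1$. Every agent then hears only about the state that she already favors.

### Equal Patience

When $\delta_P=\delta$, engagement in state 1 equals $(y-b)/\kappa_1$, where
$$
b=\mathbb E_1\big[e^{-\delta\tau}\mathbf 1\{a=a_0\}\big]
$$
is the discounted probability of error. An analogous formula holds in state 0. Given the promised losses, the principal therefore wants as few errors as possible.

For a type point $(x,y)$ and $\beta\in[0,y]$, let
$$
y_\beta(t)=\min\{y,\ \beta+(1-\beta)\kappa_1\varphi(t)\}.
$$
Define $\beta_R(y)$ as the smallest $\beta\in[0,y]$ such that
$$
\int_0^\infty\kappa_0e^{\kappa_0t}\big[h(y_\beta(t))-x\big]dt\ \le\ x .\tag{3}
$$
The left side is continuous and nonincreasing in $\beta$, and it vanishes at $\beta=y$. Hence $\beta_R(y)$ exists, and (3) holds with equality if $\beta_R(y)>0$.

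When $x/\kappa_0\le y/\kappa_1$, put
$$
e_0^R(x,y)=\frac{x}{\kappa_0},\qquad e_1^R(x,y)=\frac{y-\beta_R(y)}{\kappa_1}.
$$
At the remaining type points, define $e^R_\omega$ by exchanging the states. Let $p=dw_1/dF$.

**Theorem 2.** *Let $\delta_P=\delta$.*

1. *Fix $R\in\mathcal R$ and a type point $(x,y)$ with $x/\kappa_0\le y/\kappa_1$. Write $\beta=\beta_R(y)$. Among admissible outcomes with loss vector $(x,y)$, a 0-confirming feed maximizes engagement in both states at once. The maxima are $e^R_0$ and $e^R_1$. If $\beta=0$, this feed has no false alarms.*

2. *If $\beta>0$, the maximizing outcome is unique. A false alarm can occur only at time 0, and it has probability $\beta$. The deadline $t^*$ is the first time at which $y_\beta(t)=y$, and for $t\le t^*$,*
$$
e^{-\delta t}G_0(t)=h(y_\beta(t))-\int_0^t\kappa_0e^{-\kappa_0(t-s)}h(y_\beta(s))\,ds .
$$

3. *$\beta_R(y)$ is nondecreasing in $y$. Hence, among types with 0-confirming feeds, those with lower priors receive weakly more false alarms.*

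4. *An optimal menu exists, and $V^M=\max_{R\in\mathcal R}J(R)$, where $J$ is the concave functional*
$$
J(R)=\int\max_{\text{type-}\ell\text{ points }z}\big[(1-p(\ell))\,e^R_0(z)+p(\ell)\,e_1^R(z)\big]\,dF(\ell).
$$

If $w_0$ and $w_1$ have the same null sets, then in *every* optimal menu almost every type has the engagement given in part 1. Almost every type with $\beta>0$ has exactly the outcome in part 2.

False alarms have a simple role. The principal would like to charge an extreme type almost entirely in the state she finds unlikely. By (2), a long wait in that state forces him to keep her waiting in the other state too, which she will not accept. A false alarm lowers her payoff in the unlikely state without any wait. This makes the feed unattractive to moderates, so she can be served without raising their rents.

## 5 Personalized, Self-Selected and Broadcast News

We return to an arbitrary decision problem and arbitrary discount rates. Define two measures on types:
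$$
dm=\min\{1,\ell\}\,dw_0+\min\{1,1/\ell\}\,dw_1,\qquad m^+=w_1|_{(0,1]}+w_0|_{[1,\infty)} .
$$
The measure $m$ weights each type by how long she could be kept waiting. The measure $m^+\leq m$ is the part that comes from the state she does not expect. Let
$$
Q_1=\sup_{\ell}m([\ell,2\ell]),\qquad Q_*=\sup_{n\ge2}\ \frac1n\ \sup_{\ell_1,\dots,\ell_n}m^+\Big(\bigcup_{j=1}^n[\ell_j,n\ell_j]\Big).
$$
We write $X\asymp Y$ if $Y/C\le X\le CY$ for a constant $C$ that depends only on $(\hat u,\delta,c,\delta_P)$. In particular, $C$ does not depend on the audience.

**Theorem 3.** *For every audience,*
$$
V^P\asymp m\big((0,\infty)\big),\qquad V^M\asymp Q_1+Q_*,\qquad V^B\asymp Q_1 .
$$
*Each lower bound is achieved by feeds that send one signal at time 0 and, after one of its realizations, reveal the state at a fixed date. Moreover, in any menu, the types who take an optimal action for the true state with probability one contribute at most $CQ_1$ to the principal's payoff.*

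Under disagreement, $m$ and $m^+$ are both comparable to $F$, with constants that also depend on $\mu_P$. This gives the three formulas in the Introduction. Under a common prior, both are comparable to $\min\{\mu,1-\mu\}\,dF$.

**Corollary 1.** *Assume disagreement or a common prior, and let all types lie in $[2^{-N},2^N]$ with $N\ge2$. Then*
$$
\frac{V^P}{V^B}\le CN,\qquad\frac{V^P}{V^M}\le C\frac{N}{\log N},\qquad\frac{V^M}{V^B}\le C\log N .
$$
*All three bounds are attained at once, up to constants, when $m$ is uniform in $\log\ell$.*

A broadcast is limited because two agents with very different odds cannot both be uncertain for long after the same history. A menu avoids this by sending them down different histories. It is limited instead by the promised losses. Each unit of waiting demanded from a type must be conceded to all sufficiently more moderate types. The concession is shared among the types in a band, and this sharing produces the factor $\log N$.

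## 6 Applications

### 6.1 Speed and Quality

Theorem 3 gives a general form of the trade-off that Saeedi et al. observe numerically. A principal who knows beliefs can obtain a fixed fraction of his maximal engagement while informing everyone fully. A principal who does not know them must choose. If he informs everyone fully, he earns at most a constant multiple of $V^B$.

For the audience in Corollary 1, consider any menu that earns at least half of $V^M$. The types who are sure to act correctly supply only a fraction $O(1/\log N)$ of its engagement.

### 6.2 Belief Polarization

In the optimal menus of Theorem 2, an agent on a 0-confirming feed either learns the state or leaves after an alarm at time 0. That alarm multiplies her odds on state 1 by $\beta/(1-h(\beta))\le1$.

In a symmetric environment, therefore, every agent who remains uninformed leaves at least as sure of her initial view as when she came. A rule that forbids targeting but allows users to choose among feeds can thus create one-sided errors, which are unnecessary under personalization.

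## 7 Conclusion

When beliefs are private, an engagement-maximizing principal screens them by confirming what users already believe and delaying the contrary news. Self-selection recovers part of the value of personalization, and Theorem 3 measures that part for every audience.

The exact results have limits. Theorems 1 and 2 require two actions and $\delta_P\geq\delta$, and Theorem 2 leaves a concave program for $R$ rather than a closed form. For a more patient principal, for richer action sets, and for broadcasts, we determine the value only up to constant factors. Exact solutions in those cases remain open.

## A Proofs

Write $g_\omega(t)=e^{-\delta t}G_\omega(t)$ and $\lambda=-h'$. The function $\lambda$ is nonincreasing. At a type-$\ell$ point $(x,y)$ we have $\lambda\ge\ell$ on $(0,y)$ and $\lambda\le\ell$ on $(y,\infty)$. Since $\kappa_\omega>\delta$, it never pays to wait unless information arrives during the wait.

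### A.1 Proof of Lemma 1

Follow the plan until $t$, and take $a_1$ at $t$ if it has not stopped. This gives the loss vector $(x(t)+g_0(t),\,y(t))$, which proves (1). Hence, as measures,
$$
dx\ge\kappa_0g_0\,ds\ge\kappa_0(h(y)-x)\,ds .
$$
For $t'>t$, integration by parts gives
$$
\begin{aligned}
e^{\kappa_0t}(x^*-x(t))&=e^{\kappa_0t'}(x^*-x(t'))+\int_{(t,t']}e^{\kappa_0s}\big[dx(s)-\kappa_0(x^*-x(s))\,ds\big]\\
&\ge\int_t^{t'}\kappa_0e^{\kappa_0s}\big[h(y(s))-x^*\big]ds .
\end{aligned}
$$
The last integrand is nonnegative because $y(s)\le y^*$. Let $t'\to\infty$. ∎

### A.2 Proof of Theorem 1

Fix a type point $(x^*,y^*)$ with $x^*/\kappa_0\le y^*/\kappa_1$; the other case is symmetric. Define finite times $t_x\le t_y$ by $\kappa_0\varphi(t_x)=x^*$ and $\kappa_1\varphi(t_y)=y^*$. Let $\Lambda(s)=\kappa_1\varphi(s)+e^{-\delta s}$. This function is increasing, and $\Lambda(0)=1$.

Let $H$ be the distribution function of a measure on $[0,\infty)$ of mass at most 1. It describes the timing of false alarms. For $t_1\in[0,t_x]$ and $t\ge t_1$, put
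$$
\hat y(t;t_1)=\min\Big\{y^*,\ \int_{[0,t]}\Lambda(s\vee t_1)\,dH(s)+(1-H(t))\kappa_1\varphi(t)\Big\},
$$
$$
\Psi(t_1)=x^*-\kappa_0\varphi(t_1)-\int_{t_1}^\infty\kappa_0e^{\kappa_0(t-t_1)}\big[h(\hat y(t;t_1))-x^*\big]dt .
$$
We have $\hat y(t;t_1)=y^*$ for $t\ge t_y$. So $\Psi$ is continuous, by dominated convergence, and $\Psi(t_x)\le0$.

**Lemma 2.** *If $\Psi(0)\ge0$, there is a 0-confirming feed that respects $R$, has loss vector $(x^*,y^*)$, and satisfies (1) with equality on $[t_1,t^*]$. Here $t_1$ is the smallest root of $\Psi$.*

*Proof.* **Construction.** For $t\ge t_1$, put $y(t)=\hat y(t;t_1)$. Let $t^*$ be the first such time with $y(t)=y^*$. In state 1, the alarm sounds by $t$ with probability 0 for $t<t_1$, and with probability $H(t)$ for $t_1\le t<t^*$. Any atom at $t^*$ is scaled down so that the accumulated loss is exactly $y^*$.

In state 0, set $G_0=1$ before $t_1$. For $t\ge t_1$, set $g_0=h(y)-x$, where
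$$
x(t)=x^*-\int_t^\infty\kappa_0e^{\kappa_0(s-t)}\big[h(y(s))-x^*\big]ds .\tag{4}
$$
Then $x'=\kappa_0g_0$, $g_0\ge0$ and $g_0(t^*)=0$. Also $x(t_1)=\kappa_0\varphi(t_1)$, because $\Psi(t_1)=0$.

Let $\nu_\omega=-e^{-\delta t}dG_\omega$ denote the discounted measure of alarms in state $\omega$. After $t_1$,
$$
\nu_0=-dh(y)+(\kappa_0-\delta)g_0\,dt .
$$
The atom of $\nu_0$ at $t_1$ is
$$
e^{-\delta t_1}+\kappa_0\varphi(t_1)-h(y(t_1))\ \ge\ h(0)-h(y(t_1)).
$$
Thus, if we regard $y$ as jumping up from 0 at $t_1$,
$$
\nu_0\ge-dh(y)\ge0,\qquad\nu_1\le dy .\tag{5}
$$
In particular $G_0$ is a survival function. The advised plan has loss vector $(x^*,y^*)$.

**Deviations.** Fix any $\ell>0$. A plan specifies a time $s$ at which to quit if there has been no alarm, an action at that time, and a set of alarm times after which to take $a_1$. Quitting before $t_1$ costs at least $\min\{1,\ell\}\geq R(\ell)$. Waiting beyond $t^*$ is useless. So let $s\in[t_1,t^*]$.

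By (5), the gain from taking $a_1$ after the alarms in a set $S\subset[t_1,s]$ is
$$
\ell\nu_1(S)-\nu_0(S)\ \le\ \Gamma:=\int_0^{y(s)}(\ell-\lambda(u))^+du .
$$
If the plan takes $a_1$ at $s$, its loss is at least
$$
h(y(s))+\ell y(s)-\Gamma=h(0)-\int_0^{y(s)}(\lambda-\ell)^+du\ \ge\ \min_u\,[h(u)+\ell u]=R(\ell).
$$
Suppose instead that it takes $a_0$ at $s$. Write $g_1(s)$ for the discounted probability of no alarm by $s$ in state 1. Since $\Lambda\ge1$, we have $y(s)+g_1(s)\ge1$.

- If $\Gamma=0$, the loss is at least $\ell\ge R(\ell)$.
- If $\Gamma>0$, then $\lambda\le\ell$ beyond $y(s)$. Hence $g_0(s)\le h(y(s))\le\ell(1-y(s))\le\ell g_1(s)$. So $a_1$ is at least as good as $a_0$ at $s$, and the previous bound applies.

The feed therefore respects $R$. ∎

Now take a menu and its function $R$. Fix a type with loss vector $(x^*,y^*)$, and mark her original outcome by a superscript $o$. Choose $H(t)=\mathbb P_1^o(\tau\le t,\,a=a_0)$. Then $\hat y(t;t_1)\ge y^o(t)$ for $t\ge t_1$, so (2) gives $\Psi(0)\ge0$. Give her the feed of Lemma 2. We compare accumulated discounted waiting time, $\int_0^tg_\omega$, at each $t$.

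*State 0.* Before $t_1$ we have $G_0=1$. From $t_1$ on, (2) and (4) give
$$
\kappa_0\int_0^tg_0=x(t)\ge x^o(t)\ge\kappa_0\int_0^tg_0^o .
$$

*State 1.* Before $t^*$ we have $G_1\ge1-H\ge G_1^o$. Errors have only been postponed or removed, so $b\le b^o$. Total discounted waiting time is $(y^*-b)/\kappa_1$, and all of it has accrued by $t^*$. Hence $\int_0^tg_1\ge\int_0^tg_1^o$ for every $t$.

Engagement equals $\int e^{-(\delta_P-\delta)t}g_\omega(t)\,dt$. The weight is nonincreasing, so engagement weakly rises in both states. The new feed has no errors in state 0 and no more errors than before in state 1.

All new feeds respect $R$ and give each type her original loss vector, so the recommendations are optimal. The construction is Borel in the type. The cutoff exists because $x/\kappa_0-y/\kappa_1$ is nondecreasing in $\ell$. ∎

### A.3 Proof of Theorem 2

For a path $y(\cdot)$ that rises to $y$, let $t(u)=\inf\{t:y(t)\ge u\}$. Let $t_\beta(u)$ be the corresponding inverse of $y_\beta$. By Tonelli's theorem,
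$$
\int_0^\infty\kappa_0e^{\kappa_0t}\big[h(y(t))-h(y)\big]dt=\int_0^y\lambda(u)\big(e^{\kappa_0t(u)}-1\big)du .
$$
So (3) is equivalent to
$$
\int_0^y\lambda(u)\,e^{\kappa_0t_\beta(u)}du\le h(0).\tag{6}
$$
The function $t_\beta$ does not depend on $y$, so the left side is nondecreasing in $y$. This proves part 3. By (2), every admissible outcome satisfies (6) with $t(u)$ in place of $t_\beta(u)$.

**Lemma 3.** *An admissible outcome whose loss vector is a type-$\ell$ point $(x,y)$ has $b\ge\beta_R(y)$. If $b=\beta_R(y)>0$, it is the outcome in part 2 of Theorem 2.*

*Proof.* Let $\beta=\beta_R(y)>0$, so that (3) and (6) hold with equality. If $x=0$, then (2) forces $y(0)=y$. In that case $b=\beta=y$ and the agent quits at once in both states. So assume $x>0$, which implies $\beta<y$. Put
$$
I(v)=\int_0^ve^{\kappa_0t(u)}du,\qquad I_\beta(v)=\int_0^ve^{\kappa_0t_\beta(u)}du .
$$
Equality in (3) gives
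$$
\ell\,(I_\beta(y)-y)\le\int_0^y\lambda\,(e^{\kappa_0t_\beta}-1)\,du=x=\int_y^1\lambda\,du\le\ell(1-y).
$$
Hence $I_\beta(y)\le1$.

Fix $v\in(\beta,y]$. Let $s=t_\beta(v)$ and $q=e^{\kappa_0s}$, and define
$$
X=\kappa_1\int_0^se^{(\kappa_0-\delta)t}dt,\qquad Y=\kappa_1\varphi(s),\qquad W=qY-X,\qquad Z=q-1-W .
$$
Then $v=\beta+(1-\beta)Y$ and $I_\beta(v)=\beta+(1-\beta)X$. It follows that $Y<X\le1$, that $Z=(q-1)(1-Y)+X-Y>0$, and that
$$
qv-I_\beta(v)=W+Z\beta .\tag{7}
$$

Let
$$
f(\tau)=\kappa_1\int_0^{\tau\wedge s}e^{-\delta t}(q-e^{\kappa_0t})\,dt .
$$
We have $f(\tau)\le W$, with equality if and only if $\tau\ge s$. We claim that
$$
f(\tau)+e^{-\delta\tau}(q-e^{\kappa_0\tau})^+\le W+Ze^{-\delta\tau},\tag{8}
$$
with equality at a finite $\tau$ only if $\tau=0$.

This is clear for $\tau\ge s$. On $[0,s]$, let $\psi$ be the right side minus the left side. Then $\psi(0)=0$ and
$$
e^{\delta\tau}\psi'(\tau)=\kappa_0e^{\kappa_0\tau}-\delta Z-(\kappa_1-\delta)(q-e^{\kappa_0\tau}).
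$$
This expression is strictly increasing in $\tau$. Integration by parts gives $\delta W=\kappa_1(q-1)-\kappa_0X$, so its value at 0 is $\kappa_0(1-X)\ge0$. This proves (8).

Changing variables from $u$ to time and using (8),
$$
\begin{aligned}
qv-I(v)&\le\int_0^y\big(q-e^{\kappa_0t(u)}\big)^+du\\
&=\mathbb E_1\Big[f(\tau)+\mathbf 1\{a=a_0\}\,e^{-\delta\tau}(q-e^{\kappa_0\tau})^+\Big]\ \le\ W+Zb .
\end{aligned}
$$
Together with (7), this gives $I(v)-I_\beta(v)\ge Z(\beta-b)$.

Suppose that $b\le\beta$. Then $I\ge I_\beta$ on $[0,y]$, the inequality being trivial for $v\le\beta$. On $(0,y)$, the function $\lambda$ is a nonnegative mixture of the indicators of the intervals $(0,v)$, with weight at least $\ell$ on $v=y$. Therefore, with $Z$ evaluated at $v=y$,
$$
0\ge\int_0^y\lambda\big(e^{\kappa_0t(u)}-e^{\kappa_0t_\beta(u)}\big)du\ge\ell\,(I(y)-I_\beta(y))\ge\ell Z(\beta-b).
$$
So $b=\beta$, and every inequality is tight at $v=y$.

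In state 1, errors thus occur only at time 0, and all other exits occur at or after $t^*=t_\beta(y)$. Since the total loss is $y$, these exits occur exactly at $t^*$. Hence $y(\cdot)=y_\beta(\cdot)$.

Equality in (3) now forces $x(0)=0$ and equality throughout the proof of Lemma 1. So there are no errors in state 0, and $x'=\kappa_0g_0=\kappa_0(h(y_\beta)-x)$. Solving this equation gives the stated formula for $G_0$. ∎

**Parts 1 and 2.** Engagement is at most $x/\kappa_0$ in state 0. By Lemma 3, it is at most $(y-\beta_R(y))/\kappa_1$ in state 1. Apply Lemma 2 with $H\equiv\beta_R(y)$. Its hypothesis is (3), and $t_1=0$ when $\beta_R(y)>0$. The resulting feed attains both bounds. Uniqueness follows from Lemma 3.

The two definitions of $e^R_\omega$ agree when $x/\kappa_0=y/\kappa_1$. Indeed, revealing the state at $t_x=t_y$ then respects $R$ and involves no errors.

**Part 4.** We first show that $e^R_\omega(z)$ is upper semicontinuous in $(R,z)$. Let $R_n\to R$ pointwise. Let $z_n\to z=(x,y)$, where $z_n$ is a type-$\ell$ point of $R_n$. Then $z$ is a type-$\ell$ point of $R$.

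Passing to a subsequence, and by symmetry, assume that $x_n/\kappa_0\le y_n/\kappa_1$ and $\beta_{R_n}(y_n)\to\beta$. The definition of $h$ as a supremum gives $\liminf h_n(u_n)\ge h(u)$ whenever $u_n\to u$. By Fatou's lemma, $\beta$ satisfies (3) for $R$. So $\beta\ge\beta_R(y)$, as required.

The inner maximum in $J$ is thus attained, and a maximizer can be selected measurably. By part 1, $J(R)$ is the largest payoff from giving each type $\ell$ an admissible outcome at a type-$\ell$ point. Hence $V^M=\sup J$. Every sequence in $\mathcal R$ has a pointwise convergent subsequence, and $J$ is upper semicontinuous by the reverse Fatou lemma. So the supremum is attained.

Finally, take assignments for $R$ and $R'$. Let a coin, tossed at time 0 after the agent has chosen, select between her two feeds with probabilities $\alpha$ and $1-\alpha$. The resulting feeds respect $\alpha R+(1-\alpha)R'$ and deliver its type points. So $J$ is concave. ∎

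### A.4 Optimality in the Example

Take any menu. Let $s=1-R(1)$, let $b$ be the partisan's error probability in state 1, and put $B=1-b$. The principal's payoff is at most
$$
\tfrac14R(1)+\tfrac38\big(R(\tfrac13)-\tfrac b3\big)\le\tfrac14(1-s)+\tfrac18B .
$$
Since $1-\theta<\frac12$, it suffices to prove that $s\ge(1-\theta)B$.

Replace $R$ by its linear interpolation at $0$, $\frac13$ and $1$, extended as a constant beyond 1. This lowers $R$, so the outcomes remain admissible. Now $h(0)=1-s$, and $\lambda=1$ on $(0,u_1)$, where
$$
u_1=\tfrac32\big(R(1)-R(\tfrac13)\big)\ge1-\tfrac32s .
$$
The partisan has $y\ge u_1$. By Lemma 3 and the monotonicity of $\beta_R$, we have $b\ge\beta_R(u_1)$.

If $b\ge u_1$, then $s\ge\frac23B\geq(1-\theta)B$. Otherwise (6) gives
$$
b+B\big(e^{(u_1-b)/B}-1\big)\le1-s .
$$
With $\theta'=1-s/B$, this implies $e^{(3\theta'-1)/2}\le1+\theta'$. Hence $\theta'\le\theta$. ∎

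### A.5 Proof of Theorem 3

The constant $C$ may change from line to line. Engagement is at most $\mathbb E_\omega\tau$. In the upper bounds we treat state 1, since state 0 is symmetric.

**Step 1: waiting times.** Let $\tau$ be optimal for type $\ell$ on some feed. Let $\rho$ be a stopping time, and let $\xi\ge0$ be $\mathcal F_\rho$-measurable and zero outside $\{\tau>\rho\}$. Then
$$
\kappa_0\mathbb E_0[\xi\varphi(\tau-\rho)]+\ell\kappa_1\mathbb E_1[\xi\varphi(\tau-\rho)]\le\min\{\mathbb E_0\xi,\ \ell\,\mathbb E_1\xi\}.\tag{9}
$$
For $\xi=e^{-\delta\rho}\mathbf 1_S$, this holds because quitting at $\rho$ on $S$, with $a_1$ or with $a_0$, is not profitable. The general case follows by linearity and monotone convergence.

Next let $\sigma\le\tau$ be a stopping time, and put $\zeta=(\sigma-\rho)^+\wedge n$. We use the identity
$$
\zeta=\varphi(\zeta)+\delta\int_0^\zeta\varphi(\zeta-u)\,du .
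$$
Apply (9) at each time $\rho+u$ with $\xi=\mathbf 1\{\sigma>\rho+u\}$. This gives $\mathbb E_\omega\zeta\le\mathbb E_\omega\varphi(\zeta)+(\delta/\kappa_\omega)\mathbb E_\omega\zeta$. Letting $n\to\infty$ and using (9) once more,
$$
\mathbb E_\omega(\sigma-\rho)^+\le C\,\mathbb E_\omega\varphi\big((\sigma-\rho)^+\big)\le C\,\mathbb P_\omega(\sigma>\rho).\tag{10}
$$
Every type has $x+\ell y\le\min\{1,\ell\}$. So (10) gives $\mathbb E_0\tau\le C\min\{1,\ell\}$ and $\mathbb E_1\tau\le C\min\{1,1/\ell\}$. This proves the upper bound on $V^P$.

**Step 2: lower bounds on $V^P$ and $V^B$.** Let
$$
D(p,q)=\min_a\,[p\,d_0(a)+q\,d_1(a)],\qquad\gamma=D(1,1)\in(0,1].
$$
The function $D$ is concave, homogeneous and nondecreasing. Hence $D(p,q)\ge\gamma\min\{p,q\}$.

Fix $g>0$. At time 0, say "wait" with probability $\min\{1,g\}$ in state 0 and $\min\{1,1/g\}$ in state 1. Otherwise reveal the state. After "wait", reveal the state at the date $t$ given by $(\kappa_0+2\kappa_1)\varphi(t)=\gamma/2$.

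A type in $[g,2g]$ has odds in $[1,2]$ after "wait", so she waits. This gives $V^B\ge Q_1/C$. Taking $g=\ell$ for each type gives the lower bound on $V^P$.

**Step 3: lower bound on $V^M$.** By compactness and the choice of $a_0$, we have $D(1,q)/q\to1$ as $q\to0$. By concavity, there is $q_0\in(0,\frac12]$ such that $D(1,\cdot)$ has slope in $[\frac12,1]$ on $[0,q_0]$.

Let $U$ be a union of $n$ bands of width $n$. Any fixed compact interval of types has $m$-measure at most $CQ_1\le CV^M$. By symmetry, it therefore suffices to show that
$$
V^M\ge\frac{w_1(U\cap(0,q_0))}{Cn}.
$$
The set $U\cap(0,q_0)$ meets at most $2n$ of the cells $[q_0n^{-i-1},q_0n^{-i})$, $i\geq0$. Choose $n$ of these cells that carry at least half of its mass, adding other cells if necessary. Let their left endpoints be $g_1<\dots<g_n$. Then $g_{j+1}\ge ng_j$.

Put $\Delta=\gamma/(4n)$ and $B_j=\frac12+j\Delta$. At time 0, feed $j$ sends one of three signals with the following probabilities.

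| Signal | State 0 | State 1 |
|---|---|---|
| "wait" | $g_j$ | $B_j$ |
| "probably 0" | $\frac12$ | $1-B_j$ |
| "0" | $\frac12-g_j$ | $0$ |

After "wait", the state is revealed at the date $t$ given by $(\kappa_0+\kappa_1)\varphi(t)=\Delta/4$. Nothing follows the other signals.

Fix $\ell\in[g_j,ng_j)$, and divide all losses by $\ell$. The loss from the signal "probably 0" in feed $i$ is $\Phi(B_i)$, where $\Phi(B)=D(\frac12,\ell(1-B))/\ell$. The slope of $\Phi$ lies in $[-1,-\frac12]$ for $B\in[\frac12,1]$.

Choosing feed $j$ and waiting costs at most $\Phi(B_j)+\Delta/4$. Choosing feed $i$ and quitting after "wait" costs at least $\Phi(B_i)+D(g_i/\ell,B_i)$. This exceeds $\Phi(B_j)$ by at least

- $\Delta/2$ if $i<j$;
- $\gamma/n$ if $i=j$, since $g_j/\ell>1/n$;
- $\gamma/2-n\Delta=\gamma/4$ if $i>j$, since $g_i>\ell$.

Each amount is larger than $\Delta/4$. So the type waits on whichever feed she chooses. Her engagement in state 1 is at least $\frac12\int_0^te^{-\delta_Ps}ds\ge1/(Cn)$.

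**Step 4: types above 1.** Fix a menu. For the recommended plan of type $\ell$, let $(x,y)$ be the loss vector and put $T(\ell)=\kappa_1\mathbb E_1\varphi(\tau)$. Then $T(\ell)\le y\le1$. By (10), her engagement in state 1 is at most $CT(\ell)$.

The number $y$ is a supergradient of $R$ at $\ell$. Hence, for $\ell\in(2^k,2^{k+1}]$ with $k\ge0$,
$$
T(\ell)\le\frac{R(2^k)-R(2^{k-1})}{2^{k-1}} .
$$
This interval has $w_1$-measure at most $2^{k+1}Q_1$. Summing over $k$ gives $\int_{\ell>1}T\,dw_1\le4Q_1$. It remains to treat the types $\ell\le1$, for which $w_1\le m^+\le m$.

**Step 5: upper bound on $V^B$.** Let $\ell<\ell'$ follow the same feed, and put $\sigma=\tau_\ell\wedge\tau_{\ell'}$. Let $\rho$ be a stopping time and $t_0>0$. Apply (9) to type $\ell$ at $\rho$, and to type $\ell'$ at $\rho+t_0$. This gives
$$
\kappa_0\varphi(t_0)\,\mathbb P_0(\sigma>\rho+t_0)\le\ell\,\mathbb P_1(\sigma>\rho),
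$$
$$
\ell'\kappa_1\,\mathbb E_1\varphi\big((\sigma-\rho-t_0)^+\big)\le\mathbb P_0(\sigma>\rho+t_0).
$$
Choose $t_0$ with $\varphi(t_0)^2=\ell/(\ell'\kappa_0\kappa_1)$, which is possible because $\kappa_\omega>\delta$. Since $\varphi$ is subadditive, (10) yields
$$
\mathbb E_1(\sigma-\rho)^+\le C\sqrt{\ell/\ell'}\;\mathbb P_1(\sigma>\rho).\tag{11}
$$

Use the coordinate $z=\log_2\ell$, and let $\nu=w_1|_{(0,1]}/Q_1$. Every interval of length 1 has $\nu$-measure at most 1. Let $N_t=\nu\{z:\tau_z>t\}$. This process is nonincreasing and right-continuous. For $j\ge1$, put
$$
\sigma_j=\inf\{t:N_t\le2^j\},\qquad r_j=2^{j-2}-\tfrac12 .
$$
An interval of radius $r_j$ has measure at most $2^{j-1}$. So whenever $N_t>2^j$, the pairs of types that are both still engaged and more than $r_j$ apart have $\nu\otimes\nu$-measure at least $4^j/2$.

Integrate over $t\in[\sigma_{j+1},\sigma_j)$ and apply (11) with $\rho=\sigma_{j+1}$:
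$$
\frac{4^j}2\,\mathbb E_1[\sigma_j-\sigma_{j+1}]\le C2^{-r_j/2}\,\mathbb E_1\big[N_{\sigma_{j+1}}^2\big]\le C2^{-r_j/2}\,4^{j+1}.
$$
By (10), we also have $\mathbb E_1\int_{\sigma_1}^\infty N_t\,dt\le C\,\mathbb E_1N_{\sigma_1}\le C$. Therefore
$$
\int\mathbb E_1\tau_z\,d\nu=\mathbb E_1\int_0^\infty N_t\,dt\le C+C\sum_{j\ge1}2^{j+1}2^{-r_j/2}\le C .
$$
Together with Step 4, this proves $V^B\le CQ_1$.

**Step 6: the rent from waiting.** Let $r(\ell)=R(\ell)/\ell$. This function is continuous and nonincreasing, with values in $[0,1]$. Fix a type $\ell$ and a ratio $M\ge1$.

Type $M\ell$ can follow the feed and plan of type $\ell$ until $t_0$, and then take $a_1$ if the plan has not stopped. Since $x\le\ell$, her loss in state 0 is at most
$$
x+\mathbb P_0(\tau>t_0)\le x+\frac{\ell}{\kappa_0\varphi(t_0)} .
$$
Her loss in state 1 is at most $y-T(\ell)+\kappa_1\varphi(t_0)$. Choose $\varphi(t_0)^2=1/(M\kappa_0\kappa_1)$, and let $c_1=2\sqrt{\kappa_1/\kappa_0}$. Then
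$$
r(M\ell)\le\frac{x}{M\ell}+y-T(\ell)+\frac{c_1}{\sqrt M}\le r(\ell)-T(\ell)+\frac{c_1}{\sqrt M}.\tag{12}
$$

Suppose that a type $\ell_*\le1$ always acts optimally in state 1. Then she has $y=T(\ell_*)$. The first inequality in (12) gives, for all $\ell\ge\ell_*$,
$$
T(\ell)\le r(\ell)\le(1+c_1)\sqrt{\ell_*/\ell}.
$$
Summing over bands of width 2 yields $\int_{[\ell_*,1]}T\,dw_1\le CQ_1$. Let $\ell_*$ decrease to the infimum of such types. With Step 4, this proves the last claim of the theorem.

**Step 7: upper bound on $V^M$.** Let $\eta$ be the measure $-dr$ in the coordinate $z=\log_2\ell$. Its total mass is at most 1. For $i\ge0$, let *class $i$* consist of the types $\ell\le1$ with $2^{-i-1}<T(\ell)\le2^{-i}$.

Choose $c_2\ge1$ such that $c_12^{-c_2(i+1)/2}\le2^{-i-2}$ for all $i\geq0$. Let $L_i$ be the smallest power of 2 that is at least $c_2(i+1)$. By (12), every $z$ in class $i$ satisfies
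$$
\eta([z,z+L_i])\ge2^{-i-2}.
$$
Partition the line into the cells $(kL_i,(k+1)L_i]$, $k\in\mathbb Z$. Call a cell *heavy* if its $\eta$-measure is at least $2^{-i-3}$. Let $n_i$ be the number of heavy cells at level $i$. Each type in class $i$ lies in a heavy cell or in the cell just to the left of one.

We claim that $\sum_i2^{-i}n_i\le16$. Let $f_i(z)$ be the $\eta$-measure of the level-$i$ cell that contains $z$. The partitions are nested and become coarser, so $f_i(z)$ is nondecreasing in $i$. Moreover,
$$
\sum_i2^{-i}n_i=\int\sum_i\frac{2^{-i}\,\mathbf 1\{f_i(z)\ge2^{-i-3}\}}{f_i(z)}\,d\eta(z).
$$
If $i_0$ is the first level at which the cell of $z$ is heavy, the integrand is at most $2^{i_0+3}\sum_{i\ge i_0}2^{-i}=16$. This proves the claim.

Class $i$ is covered by $n_i$ intervals of length $2L_i\le4c_2(i+1)$. Let $n=\max\{n_i,\lceil2^{i/2}\rceil,2\}$, so that $\log_2n\ge(i+1)/3$. Each of these intervals is then covered by $\lceil12c_2\rceil$ bands of width $n$. Hence class $i$ has $w_1$-measure at most $\lceil12c_2\rceil\,nQ_*$. It follows that
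$$
\int_{\ell\le1}T\,dw_1\le CQ_*\sum_i2^{-i}\big(n_i+2^{i/2}+2\big)\le CQ_* .
$$
Together with Step 4, this gives $V^M\le C(Q_1+Q_*)$. ∎

### A.6 Proof of Corollary 1

In both cases $m^+$ is comparable to $m$. Write $|m|$ for the total mass of $m$. The support is covered by $\lceil2N\rceil$ bands of width 2, so $|m|\le CNQ_1$.

A union of $n$ bands of width $n$ has measure at most $Q_1\min\{n\lceil\log_2n\rceil,\lceil2N\rceil\}$. Dividing by $n$, and treating $n\le N$ and $n>N$ separately, gives $Q_*\le CQ_1\log N$.

Now take $n=\max\{2,\lceil N/\log_2N\rceil\}$. Then $n\log_2n\ge N/C$, so a bounded number of unions of $n$ bands of width $n$ cover the support. Hence
$$
Q_*\ge\frac{|m|}{Cn}\ge\frac{|m|\log N}{CN}.
$$
Theorem 3 now gives the three bounds. If $m$ is uniform in $\log\ell$, then $Q_1=|m|/(2N)$. The two estimates on $Q_*$ then match, so $Q_*\asymp|m|\log N/N$ and all three bounds are attained. ∎
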